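\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\bu}{{\bar u}}
\newcommand{\bv}{{\bar v}}
\newcommand{\bw}{{\bar w}}
\newcommand{\pist}{\pi_{\rm st}}
\newcommand{\rst}{r_{\rm st}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lrw}{\longrightarrow}

\begin{document}

\title[Groupoids on double Bruhat cells]
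{Poisson and symplectic groupoids on double Bruhat cells: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pist$ be the standard Poisson structure on a connected complex semisimple Lie
group $G$. A theorem of Lu and Mouquin says that the double Bruhat cells $G^{v,v}$ are
Poisson groupoids, that $G^{u,u}$ and $G^{v,v}$ have commuting Poisson actions on
$G^{u,v}$, and that these structures restrict to symplectic leaves. We give a short and
self-contained proof. The graphs of the multiplication and of the two actions are all cut
out of submanifolds $\{(b_-c,\,cb,\,b_-cb)\}$ of $G^3$, which are seen to be coisotropic by
a computation in one tangent space. The statements on leaves follow from the
connectedness of the space of composable pairs. No auxiliary Poisson manifold is
constructed, and no enumeration of symplectic leaves is needed.
\end{abstract}

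\maketitle

\section{Introduction and statements of results}\label{s-intro}

\subsection{Introduction}
Let $G$ be a connected complex semisimple Lie group with opposite Borel subgroups $B$ and
$B_-$, maximal torus $T=B\cap B_-$, and Weyl group $W$. The standard multiplicative Poisson
structure $\pist$ on $G$ (see \S\ref{ss-pist}) is tangent to the {\it double Bruhat cells}
\cite{FZ}
\[
G^{u,v}=BuB\cap B_-vB_-, \qquad u,v\in W,
\]
and it projects to a Poisson structure $\pi_1$ on $G/B$. Lu and Mouquin \cite{LM} discovered
that $G^{v,v}$ is a Poisson groupoid over $BvB/B$, that $G^{u,v}$ is a Poisson bimodule for
$G^{u,u}$ and $G^{v,v}$, and that the same is true of symplectic leaves.

Their proof embeds the cells into an action Poisson groupoid $(G/B)\times B_-$, using the
Drinfeld double of $G$ and mixed product Poisson structures. For the leaves, it relies on the
theorem of Kogan and Zelevinsky \cite{KZ} which, for simply connected $G$, separates the
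leaves by generalized minors, and it then descends along a covering. Later work has placed
the result in larger theories. Mouquin \cite{M} extended the Poisson groupoid structure to
generalized double Bruhat cells by means of double symplectic groupoids. Lu, Mouquin and Yu
\cite{LMY} embedded these cells in gauge Poisson groupoids, and obtained symplectic groupoids
after determining all of their symplectic leaves. \'Alvarez \cite{A2,A3} realized such
groupoids as moduli spaces of flat bundles. He also proved \cite{A1} that in any Poisson
groupoid, the source-connected part of a leaf through a unit is a symplectic groupoid. This
does not cover the leaves considered here, which can have disconnected source fibers
(Example \ref{ex-sl2}).

In this paper we prove the theorem of Lu and Mouquin directly on $G$, starting from the
formula defining $\pist$ and the Bruhat decomposition.

\subsection{Statement of the main result}\label{ss-main}
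Let $N$ and $N_-$ be the unipotent radicals of $B$ and $B_-$. For a representative
$\bv\in N_G(T)$ of $v\in W$, set $C_\bv=N\bv\cap\bv N_-$. Then $BvB=C_\bv B$ and
$B_-vB_-=B_-C_\bv$ with unique factorizations, so one has the maps
\[
\theta:\; BvB\lrw C_\bv,\;\; cb\longmapsto c,
\qquad\qquad
\tau:\; B_-vB_-\lrw C_\bv,\;\; b_-c\longmapsto c .
\]
We identify $C_\bv$ with $BvB/B$ by $c\mapsto cB$. We write $G^{\bu,\bv}$ for the cell
$G^{u,v}$ equipped with $\theta: G^{u,v}\to C_\bu$ and $\tau: G^{u,v}\to C_\bv$. For
$x\in G^{\bu,\bv}$ and $y\in G^{\bv,\bw}$, define
\begin{equation}\label{eq-star}
x*y=x\,c^{-1}y\;\in\; G^{\bu,\bw}, \qquad \text{if}\quad \tau(x)=\theta(y)=c .
\end{equation}
The multiplication and the two actions of \cite{LM} are all instances of \eqref{eq-star}; see
\eqref{eq-star-2}. Let $\Sigma^\bv$ be the symplectic leaf of $\pist$ through $\bv$.

\begin{maintheorem}[Lu--Mouquin \cite{LM}]
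Let $u,v\in W$, and let $\bu,\bv\in N_G(T)$ be arbitrary representatives.

1) With source $\theta$, target $\tau$ and multiplication $*$, the pair
$(G^{\bv,\bv},\pist)$ is a Poisson groupoid over $(BvB/B,\pi_1)$. The leaf $\Sigma^\bv$ is a
Lie subgroupoid, and is a symplectic groupoid over $(BvB/B,\pi_1)$.

2) The product $*$ defines a left Poisson action of $(G^{\bu,\bu},\pist)$ on
$(G^{u,v},\pist)$ with moment map $\theta$, and a right Poisson action of
$(G^{\bv,\bv},\pist)$ on $(G^{u,v},\pist)$ with moment map $\tau$. These actions commute. On
every symplectic leaf in $G^{u,v}$, they restrict to Poisson actions of the symplectic
groupoids $\Sigma^\bu$ and $\Sigma^\bv$.
\end{maintheorem}

The proof consists of two observations. First, every triple $(x,y,x*y)$ has the form
$(b_-c,cb,b_-cb)$, and the set of all such triples is coisotropic
(Proposition \ref{pr-Z}): by multiplicativity, the contributions of $b_-$ and $b$ cancel.
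Secondly, for any leaf $\Sigma\subset G^{u,v}$, the composable pairs in
$\Sigma\times\Sigma^\bv$ form a connected set (Proposition \ref{pr-conn}). Their products lie
in a level set of a Casimir map of which $\Sigma$ is a component, so they lie in $\Sigma$. One
never needs to know the other components, and the argument is the same whether or not $G$ is
simply connected.

The auxiliary lemmas are known, and we include short proofs of all of them.
Lemmas \ref{le-sub}, \ref{le-pair} and \ref{le-C} are in \cite[\S4.3, \S5.2]{LM}.
Lemma \ref{le-leaves} is the preliminary description of leaves in
\cite[Proposition 3.1]{KZ}; see also \cite{HKKR} and \cite[\S6.1]{LM}. The multiplicativity
of the Casimir map is used in \cite[\S6.2]{LM} as it is here. Formula \eqref{eq-star} is
close in spirit to Weinstein's description of affine Poisson structures by
parallelograms \cite{W2}. Our contribution is Propositions \ref{pr-Z} and \ref{pr-conn}, and
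the resulting proof.

In \S\ref{s-review} we collect the facts on $\pist$ that we need. The statements on cells are
proved in \S\ref{s-Poisson} and those on leaves in \S\ref{s-symp}.

\subsection{Notation}\label{ss-notation}
All manifolds and Poisson structures are holomorphic. A submanifold of $(X,\pi)$ is
{\it Poisson} if its tangent spaces contain the image of $\pi^\#:\xi\mapsto\pi(\xi,\cdot)$, and
{\it coisotropic} if $\pi$ vanishes on every pair of conormal vectors. Write $\overline X$ for
$(X,-\pi)$. Following \cite{W1}, a Lie groupoid $\mathcal G$ with a Poisson structure is a
{\it Poisson groupoid} if the graph of its multiplication is coisotropic in
$\mathcal G\times\mathcal G\times\overline{\mathcal G}$, and a {\it symplectic groupoid} if the
Poisson structure is also non-degenerate. The base carries the Poisson structure for which
the source map is Poisson. A left or right action of $\mathcal G$ on $X$, with a submersion as
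moment map, is {\it Poisson} if its graph is coisotropic in
$\mathcal G\times X\times\overline X$ or in $X\times\mathcal G\times\overline X$, respectively.

The Lie algebras of $G,B,B_-,N,N_-,T$ are $\g,\bb,\bb_-,\n,\n_-,\h$. For $a\in\g$ we write
$a=a_-+a_0+a_+\in\n_-\oplus\h\oplus\n$, and $b\mapsto[b]_0$ is the projection from $B$ or $B_-$
to $T$. For $t\in T$, set $t^v=\bv^{-1}t\bv$. Left and right translations of tangent vectors
are written as products, so that $g\bb$ and $\bb g$ are subspaces of $T_gG$.

\section{The standard Poisson structure and the Bruhat decomposition}\label{s-review}

\subsection{The Poisson structure $\pist$}\label{ss-pist}
Fix a non-degenerate invariant symmetric bilinear form $\la\,,\,\ra$ on $\g$, an orthonormal
basis $\{h_i\}$ of $\h$, and root vectors with $\la E_\alpha,E_{-\alpha}\ra=1$. By definition,
\[
\pist(g)=g\,\rst-\rst\,g,\qquad\text{where}\quad
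\rst=\frac12\sum_i h_i\otimes h_i+\sum_{\alpha>0}E_{-\alpha}\otimes E_\alpha .
\]
This is a Poisson bivector field \cite{CP}, and it is visibly multiplicative:
\begin{equation}\label{eq-mult}
\pist(xy)=\pist(x)\,y+x\,\pist(y),\qquad x,y\in G .
\end{equation}
Since $\rst\in\g\otimes\bb$, the term $g\,\rst$ projects to zero in $G/B$, so $\pist$ projects
to a Poisson structure $\pi_1$ on $G/B$.

For $\xi\in T_g^*G$, define $\xi^L,\xi^R\in\g$ by $\xi(ga)=\la\xi^L,a\ra$ and
$\xi(ag)=\la\xi^R,a\ra$ for $a\in\g$, so that $\xi^R=\Ad_g\xi^L$. Define surjections
$\rho_+:\g\to\bb$ and $\rho_-:\g\to\bb_-$ by
\[
\rho_+(a)=a_++\tfrac12a_0,\qquad \rho_-(a)=\rho_+(a)-a=-a_--\tfrac12a_0 .
\]
The definition of $\pist$ then reads
\begin{align}
\pist(\xi,\eta)&=\la\rho_+(\xi^L),\eta^L\ra-\la\rho_+(\xi^R),\eta^R\ra,\label{eq-pi}\\
\pist^\#(\xi)&=g\,\rho_+(\xi^L)-\rho_+(\xi^R)\,g
=g\,\rho_-(\xi^L)-\rho_-(\xi^R)\,g,\label{eq-sharp}
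\end{align}
where the last equality holds because $g\,\xi^L=\xi^Rg$.

\subsection{Double Bruhat cells}\label{ss-cells}
We use the following standard facts on the Bruhat decomposition (see, for example,
\cite[Chapter 8]{S}). The group $G$ is the disjoint union of the sets $N\bv N$, and also of
the sets $N_-\bv N_-$, where $\bv$ runs over $N_G(T)$. Each $C_\bv$ is an affine space, and
multiplication gives isomorphisms $C_\bv\times B\to BvB$ and $B_-\times C_\bv\to B_-vB_-$.
The big cell $\Omega=B_-B\cong N_-\times B$ is Zariski open in $G$. It meets every $BvB$,
because $e$ lies in the closure of $BvB$, and hence it meets every $C_\bv$.

As $\bb g+\bb_-g=T_gG$, the intersection $G^{u,v}=BuB\cap B_-vB_-$ is transversal, and
\begin{equation}\label{eq-tangent}
T_gG^{u,v}=(g\bb+\bb g)\cap(g\bb_-+\bb_-g).
\end{equation}
By \eqref{eq-sharp}, the double cosets of $B$, those of $B_-$, and the cells $G^{u,v}$ are
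Poisson submanifolds. In particular, so are $B$ and $B_-$. The cells partition $G$, and each
of them meets a symplectic leaf in an open subset of the leaf, so every leaf lies in a single
cell.

\begin{lemma}\label{le-sub}
The maps $\theta$ and $\tau$ are submersions on every Poisson submanifold of $G^{\bu,\bv}$.
\end{lemma}

\begin{proof}
The differential of $\theta:BuB\to C_\bu$ at $g$ is the quotient map of $g\bb+\bb g$ by $g\bb$.
By \eqref{eq-sharp}, $\pist^\#(\xi)\equiv-\rho_+(\xi^R)g$ modulo $g\bb$, and $\rho_+(\xi^R)$
ranges over all of $\bb$. For $\tau$, use $\pist^\#(\xi)\equiv g\rho_-(\xi^L)$ modulo $\bb_-g$.
\end{proof}

\subsection{Two vanishing lemmas}

\begin{lemma}\label{le-pair}
If $\xi\in T_g^*G$ annihilates $\bb_-g$ and $\eta\in T_g^*G$ annihilates $g\bb$, then
$\pist(\xi,\eta)=0$.
\end{lemma}

\begin{proof}
The hypotheses say that $\xi^R\in\n_-$ and $\eta^L\in\n$. Thus $\rho_+(\xi^R)=0$ and
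$\la\bb,\eta^L\ra=0$, and both terms of \eqref{eq-pi} vanish.
\end{proof}

\begin{lemma}\label{le-C}
The submanifold $C_\bv$ is coisotropic in $(G,\pist)$.
\end{lemma}

\begin{proof}
Let $c\in C_\bv$. Then $C_\bv=(N\cap cN_-c^{-1})c$, so $T_cC_\bv=\n c\cap c\,\n_-$. The
conormal space is therefore $V_1+V_2$, where $V_1=\{\xi:\xi^R\in\bb\}$ and
$V_2=\{\xi:\xi^L\in\bb_-\}$. Using $c\in N\bv$ for $V_1$ and $c\in\bv N_-$ for $V_2$, one gets
\[
\xi^L\in v^{-1}\xi^R_0+\Ad_{\bv^{-1}}\n\quad(\xi\in V_1),\qquad\qquad
\xi^R\in v\,\xi^L_0+\Ad_\bv\n_-\quad(\xi\in V_2).
\]
In both cases $\xi_0^R=v\,\xi_0^L$. Hence for $\xi,\eta\in V_1+V_2$ the $\h$-components cancel in
\eqref{eq-pi}, leaving
\[
\pist(\xi,\eta)=\la\xi^L_+,\eta^L_-\ra-\la\xi^R_+,\eta^R_-\ra .
\]
The first term is zero if $\xi\in V_2$. It is also zero if $\xi,\eta\in V_1$, because
$\Ad_{\bv^{-1}}\n$ is isotropic and is a sum of root spaces. Likewise, the second term is zero
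if $\eta\in V_1$ or if $\xi,\eta\in V_2$. Thus $\pist$ vanishes on $V_1\times V_1$, on
$V_2\times V_2$ and on $V_2\times V_1$, and so by skew-symmetry on $V_1+V_2$.
\end{proof}

\section{Poisson groupoids and Poisson actions on double Bruhat cells}\label{s-Poisson}

\subsection{The product $*$}\label{ss-star}
Let $x\in G^{\bu,\bv}$ and $y\in G^{\bv,\bw}$ be composable, and write $x=cb=b_-c'$ and
$y=c'b'=b_-'c''$, with $c\in C_\bu$, $c'\in C_\bv$, $c''\in C_\bw$, $b,b'\in B$ and
$b_-,b_-'\in B_-$. Then
\begin{equation}\label{eq-star-2}
x*y=c\,bb'=b_-b_-'\,c''.
\end{equation}
Thus $x*y\in G^{\bu,\bw}$, with $\theta(x*y)=\theta(x)$ and $\tau(x*y)=\tau(y)$, and the factors
in $B$ and in $B_-$ multiply. It follows that $*$ is associative, that the elements of
$C_\bv\subset G^{\bv,\bv}$ are units, and that $x$ has the inverse
$\iota(x)=c'b^{-1}=b_-^{-1}c\in G^{\bv,\bu}$. All these maps are holomorphic. By
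Lemma \ref{le-sub}, $G^{\bv,\bv}$ is a Lie groupoid over $C_\bv$, and $*$ defines a left action
of $G^{\bu,\bu}$ and a right action of $G^{\bv,\bv}$ on $G^{\bu,\bv}$. The two actions commute
by associativity.

\subsection{A coisotropic submanifold of $G\times G\times\overline G$}
Let
\[
Z_\bv=\{(b_-c,\;cb,\;b_-cb):\; b_-\in B_-,\; c\in C_\bv,\; b\in B\}\subset G^3 .
\]
This is the graph of the map $(x,y)\mapsto x\,\tau(x)^{-1}y$ on the submanifold of
$B_-vB_-\times BvB$ where $\tau(x)=\theta(y)$. Let $\Pi=\pist\times\pist\times(-\pist)$.

\begin{proposition}\label{pr-Z}
The submanifold $Z_\bv$ is coisotropic in $(G^3,\Pi)$.
\end{proposition}

\begin{proof}
Fix a point $(b_-c,cb,b_-cb)$. Identify the tangent spaces of $G$ at its three components with
$T_cG$, by translating by $b_-$ on the left and by $b$ on the right. As $B_-$ and $B$ are
Poisson submanifolds, $\pist(b_-)=b_-\Lambda_-$ and $\pist(b)=\Lambda b$ for some
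$\Lambda_-\in\wedge^2\bb_-$ and $\Lambda\in\wedge^2\bb$. Put $\pi=\pist(c)$. By \eqref{eq-mult},
the values of $\pist$ at the three components become
\begin{equation}\label{eq-three}
\Lambda_-c+\pi,\qquad \pi+c\Lambda,\qquad \Lambda_-c+\pi+c\Lambda .
\end{equation}
The tangent space of $Z_\bv$ becomes
\[
\{(pc+\zeta,\;\zeta+cq,\;pc+\zeta+cq):\; p\in\bb_-,\;\zeta\in T_cC_\bv,\; q\in\bb\}.
\]
So a covector $A=(\alpha,\beta,-\gamma)$ is conormal to $Z_\bv$ if and only if
\[
\xi=\alpha-\gamma,\qquad \eta=\beta-\gamma,\qquad \delta=\alpha+\beta-\gamma
\]
annihilate $\bb_-c$, $c\bb$ and $T_cC_\bv$, respectively. Let $A'$ be a second conormal vector,
and use primes for the covectors attached to it. Since $\alpha$ and $\gamma$ agree on $\bb_-c$,
as do $\alpha'$ and $\gamma'$, the two terms $\Lambda_-c$ in \eqref{eq-three} cancel in
$\Pi(A,A')$. The two terms $c\Lambda$ cancel in the same way. Substituting
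$\alpha=\delta-\eta$, $\beta=\delta-\xi$ and $\gamma=\delta-\xi-\eta$, we obtain
\begin{align*}
\Pi(A,A')&=\pi(\alpha,\alpha')+\pi(\beta,\beta')-\pi(\gamma,\gamma')\\
&=\pi(\delta,\delta')-\pi(\xi,\eta')-\pi(\eta,\xi').
\end{align*}
The first term is zero by Lemma \ref{le-C}, and the other two are zero by Lemma \ref{le-pair}.
\end{proof}

\begin{corollary}\label{co-graph}
Let $X\subset G^{\bu,\bv}$, $Y\subset G^{\bv,\bw}$ and $X'\subset G^{\bu,\bw}$ be embedded Poisson
submanifolds such that $x*y\in X'$ for all $(x,y)$ in
\[
X\times_{C_\bv}Y=\{(x,y)\in X\times Y:\;\tau(x)=\theta(y)\}.
\]
Then the graph $\Gamma$ of $*:X\times_{C_\bv}Y\to X'$ is coisotropic in
$M=X\times Y\times\overline{X'}$.
\end{corollary}

\begin{proof}
One has $\Gamma=Z_\bv\cap M$. By Lemma \ref{le-sub}, $X\times_{C_\bv}Y$ is a submanifold whose
tangent vectors are the pairs $(\zeta_1,\zeta_2)\in TX\times TY$ with
$d\tau(\zeta_1)=d\theta(\zeta_2)$. As $Z_\bv$ is a graph, it follows that
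$T\Gamma=TZ_\bv\cap TM$. So every covector of $G^3$ conormal to $\Gamma$ is the sum of one
conormal to $Z_\bv$ and one conormal to $M$. The latter lies in the kernel of $\Pi$, because $M$
is a Poisson submanifold. Now apply Proposition \ref{pr-Z}.
\end{proof}

\subsection{The Poisson groupoids and their actions}

\begin{theorem}\label{th-Poisson}
The pair $(G^{\bv,\bv},\pist)$ is a Poisson groupoid over $(BvB/B,\pi_1)$, and the commuting
actions of $G^{\bu,\bu}$ and $G^{\bv,\bv}$ on $G^{u,v}$ are Poisson.
\end{theorem}

\begin{proof}
Apply Corollary \ref{co-graph} to the full cells, with the triple $(\bu,\bv,\bw)$ taken in turn
to be $(\bv,\bv,\bv)$, $(\bu,\bu,\bv)$ and $(\bu,\bv,\bv)$. The source map is the restriction of
the projection $G\to G/B$, so the Poisson structure on the base is $\pi_1$.
\end{proof}

\begin{remark}
The moment map $\theta$ is Poisson by the definition of $\pi_1$, and $\tau$ is anti-Poisson.
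Indeed, for a function $f$ on $C_\bv$, the function $f(\tau(x))-f(\theta(y))$ vanishes on the graph
of the right action. Hence so does the bracket of two such functions, which is
$\{f\circ\tau,f'\circ\tau\}(x)+\{f,f'\}(\theta(y))$. Now take $y=\tau(x)$.
\hfill$\diamond$
\end{remark}

\section{Symplectic groupoids and their actions on leaves}\label{s-symp}

\subsection{The Casimir map}
For $g=cb\in BuB$ with $c\in C_\bu$, let $t_+(g)=[b]_0$. For $g=b_-c'\in B_-vB_-$ with
$c'\in C_\bv$, let $t_-(g)=[b_-]_0$. These elements of $T$ are characterized by
$g\in N\bu\,t_+(g)N$ and $g\in N_-\bv\,t_-(g)^vN_-$. Therefore
\begin{equation}\label{eq-tpm}
\begin{aligned}
t_+(b_1gb_2)&=[b_1]_0^u\;t_+(g)\,[b_2]_0, && b_1,b_2\in B,\\
t_-(b_1gb_2)^v&=[b_1]_0^v\;t_-(g)^v\,[b_2]_0, && b_1,b_2\in B_- .
\end{aligned}
\end{equation}
Let $T^{u,v}=\{(t^u)^{-1}t^v:t\in T\}$, a subtorus with Lie algebra $(v^{-1}-u^{-1})\h$, and
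define
\[
\chi:\;G^{\bu,\bv}\lrw T/T^{u,v},\qquad \chi(g)=t_+(g)\,t_-(g)^v\,T^{u,v}.
\]
By \eqref{eq-tpm},
\begin{equation}\label{eq-chi-T}
\chi(gt)=t^2\chi(g),\qquad \chi(tg)=(t^v)^2\chi(g),\qquad t\in T .
\end{equation}
In particular, $\chi$ is a submersion.

\begin{lemma}\label{le-leaves}
The symplectic leaves in $G^{u,v}$ are the connected components of the fibers of $\chi$.
\end{lemma}

\begin{proof}
We show that the image of $\pist^\#$ is $\ker d\chi$ at each $g\in G^{u,v}$. By
\eqref{eq-tangent}, every $\zeta\in T_gG^{u,v}$ has a presentation
\[
\zeta=gq-pg=gq'-p'g,\qquad p,q\in\bb,\quad p',q'\in\bb_- ,
\]
and by \eqref{eq-tpm}, in the invariant trivialization of the tangent bundle of $T/T^{u,v}$,
\begin{equation}\label{eq-dchi}
d\chi(\zeta)=q_0+q_0'-u^{-1}p_0-v^{-1}p_0'\quad\bmod\;(v^{-1}-u^{-1})\h .
\end{equation}
If $\zeta=\pist^\#(\xi)$, then \eqref{eq-sharp} is a presentation with $p_0+p_0'=q_0+q_0'=0$, so
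$d\chi(\zeta)=0$.

Conversely, let $d\chi(\zeta)=0$. Write $g=n\bu b$ with $n\in N$ and $b\in B$. For $a\in\h$,
adding $(\Ad_na,\,\Ad_{b^{-1}}u^{-1}a)$ to $(p,q)$ does not change $\zeta$, and it adds
$(a,u^{-1}a)$ to $(p_0,q_0)$. Likewise, one can add any $(a',v^{-1}a')$ to $(p_0',q_0')$. First
arrange in this way that $p_0=p_0'=0$. Then $q_0+q_0'=(v^{-1}-u^{-1})a$ for some $a\in\h$, by
\eqref{eq-dchi}. A second modification, with this $a$ and with $a'=-a$, gives
$p_0+p_0'=q_0+q_0'=0$. Since $g(q-q')=(p-p')g$, there is a covector $\xi$ with $\xi^L=q-q'$ and
$\xi^R=p-p'$. Then $\rho_+(\xi^L)=q$ and $\rho_+(\xi^R)=p$, so $\zeta=\pist^\#(\xi)$.
\end{proof}

In particular, the leaves are embedded submanifolds. On $G^{\bv,\bv}$ the map $\chi$ takes values
in $T$, and it equals $e$ on the connected set $C_\bv\ni\bv$. Hence
\begin{equation}\label{eq-units}
C_\bv\subset\Sigma^\bv\subset\{g\in G^{\bv,\bv}:\;t_+(g)\,t_-(g)^v=e\}.
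\end{equation}

\subsection{Connectedness of the space of composable pairs}
The projection to $G/B$ identifies $N_-\cap BuB$ with $(\Omega\cap BuB)/B\cong\Omega\cap C_\bu$, a
non-empty Zariski open subset of an affine space. Hence $N_-\cap BuB$ and
$B_-\cap BuB=(N_-\cap BuB)T$ are connected. Projecting to $B_-\backslash G$ shows in the same way
that $B\cap B_-vB_-$ is connected.

\begin{proposition}\label{pr-conn}
For every symplectic leaf $\Sigma\subset G^{\bu,\bv}$, the manifolds
$\Sigma\times_{C_\bv}\Sigma^\bv$ and $\Sigma^\bu\times_{C_\bu}\Sigma$ are connected.
\end{proposition}

\begin{proof}
We first show that the larger manifold $P=G^{\bu,\bv}\times_{C_\bv}\Sigma^\bv$ is connected. The set
$U=\Sigma^\bv\cap\Omega$ is non-empty by \eqref{eq-units}. It is the complement of a proper
analytic subset of the connected complex manifold $\Sigma^\bv$, so it is dense and connected. By
Lemma \ref{le-sub}, the projection $P\to\Sigma^\bv$ is a submersion, hence open, so the preimage
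$P_U$ of $U$ is dense in $P$. For $y\in U$, the element $\theta(y)\in yB$ lies in $\Omega$. Write
$\theta(y)\in N_-\,b(y)$, where $b(y)\in B$ depends holomorphically on $y$. The fiber of $P$ over $y$
is
\[
B_-\theta(y)\cap BuB=(B_-\cap BuB)\,b(y).
\]
Thus $P_U\cong(B_-\cap BuB)\times U$ is connected, and so is $P$.

Now let $(x,y)\in\Sigma\times_{C_\bv}\Sigma^\bv$, and choose a path $(x_s,y_s)$, $0\le s\le1$, in $P$
from $(x,y)$ to $(x,\tau(x))$. The map $T\to T/T^{u,v}$ induced by $t\mapsto(t^v)^2$ is a surjective
homomorphism of Lie groups, so paths lift along it. By \eqref{eq-chi-T}, there is then a path $t_s$
in $T$, starting at $e$, such that $\chi(t_sx_s)$ is constant. By Lemma \ref{le-leaves}, the path
$t_sx_s$ stays in $\Sigma$, and clearly $\tau(t_sx_s)=\tau(x_s)$. So $(t_sx_s,y_s)$ is a path in
$\Sigma\times_{C_\bv}\Sigma^\bv$ joining $(x,y)$ to the connected subset
$\{(z,\tau(z)):z\in\Sigma\}$. This proves the first claim.

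The second is proved in the same way, with left and right exchanged. For
$y\in\Sigma^\bu\cap\Omega$, write $\tau(y)\in n_-(y)B$ with $n_-(y)\in N_-$. The fiber of
$\Sigma^\bu\times_{C_\bu}G^{\bu,\bv}$ over $y$ is $n_-(y)(B\cap B_-vB_-)$, and paths are corrected by
right translations by $T$, which preserve $\theta$.
\end{proof}

\subsection{The symplectic groupoids and their actions}

\begin{theorem}\label{th-symp}
1) The leaf $\Sigma^\bv$ is a Lie subgroupoid of $G^{\bv,\bv}$, and is a symplectic groupoid over
$(BvB/B,\pi_1)$.

2) For every symplectic leaf $\Sigma\subset G^{u,v}$, the actions in Theorem \ref{th-Poisson}
restrict to commuting Poisson actions of $\Sigma^\bu$ and $\Sigma^\bv$ on $\Sigma$.
\end{theorem}

\begin{proof}
By \eqref{eq-star-2}, one has $t_\pm(x*y)=t_\pm(x)\,t_\pm(y)$. Let $x\in\Sigma$, $y\in\Sigma^\bv$ and
$z\in\Sigma^\bu$. Using \eqref{eq-units} and $t^v\equiv t^u$ modulo $T^{u,v}$, we get, whenever the
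products are defined,
\[
\chi(x*y)=t_+(y)\,t_-(y)^v\,\chi(x)=\chi(x),\qquad
\chi(z*x)=t_+(z)\,t_-(z)^u\,\chi(x)=\chi(x).
\]
By Proposition \ref{pr-conn}, the images under $*$ of $\Sigma\times_{C_\bv}\Sigma^\bv$ and of
$\Sigma^\bu\times_{C_\bu}\Sigma$ are thus connected subsets of a fiber of $\chi$. Both contain
$\Sigma$, since $\Sigma^\bv$ and $\Sigma^\bu$ contain the units. By Lemma \ref{le-leaves}, both are
equal to $\Sigma$.

Taking $\bu=\bv$ and $\Sigma=\Sigma^\bv$ shows that $\Sigma^\bv$ is closed under multiplication. The
inverse map $\iota$ of $G^{\bv,\bv}$ fixes $\bv$ and satisfies $t_\pm(\iota(g))=t_\pm(g)^{-1}$, so it
preserves the component $\Sigma^\bv$ of $\chi^{-1}(e)$. By Lemma \ref{le-sub}, $\theta$ and $\tau$ are
submersions on every leaf. Hence $\Sigma^\bv$ is a Lie subgroupoid over $C_\bv$, and the two actions
restrict to commuting actions of $\Sigma^\bu$ and $\Sigma^\bv$ on $\Sigma$. The graphs of the
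multiplication and of the two actions are coisotropic by Corollary \ref{co-graph}. Finally, $\pist$
is non-degenerate on $\Sigma^\bv$, and $\theta$ maps it to $\pi_1$.
\end{proof}

Theorems \ref{th-Poisson} and \ref{th-symp} together are the Main Theorem.

\begin{remark}
Every leaf in $G^{v,v}$ is of the form $\Sigma^{\bv t}$ with $t\in T$, and so is a symplectic
groupoid. Indeed, $G^{v,v}\cap\Omega\cong(N_-\cap BvB)\times(B\cap B_-vB_-)$ is connected, and it is
dense in $G^{v,v}$ because $\theta$ is open. So any $x\in G^{v,v}$ can be joined to $\bv$ by a path
$x_s$ in $G^{v,v}$. Choosing $t_s$ as above, with $t_0=e$ and $\chi(x_st_s)$ constant, one finds that
the leaf of $x$ contains $\bv t_1$.
\hfill$\diamond$
\end{remark}

\begin{example}\label{ex-sl2}
Let $G=SL(2,\Cset)$, with $B$ upper triangular, and let
$\bv=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. As computed in \cite[\S6.2]{LM},
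\[
\Sigma^\bv=\left\{\begin{pmatrix}pt&-t\\ t&-qt\end{pmatrix}:\; p,q,t\in\Cset,\;\;t^2(1-pq)=1\right\},
\]
and both $\theta$ and $\tau$ are given by the coordinate $p$. The source fiber over $p=0$ consists
of the two lines $t=\pm1$, so the line $t=-1$ is missed by the source-connected subgroupoid. Over
the big cell, that is for $p\neq0$, the composable pairs are parametrized by
$(p,t_1,t_2)\in(\Cset^\times)^3$. The four components of the space of composable pairs over $p=0$ all
lie in the closure of this connected set, as Proposition \ref{pr-conn} requires.
\hfill$\diamond$
\end{example}

\end{document}
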